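\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cEw}{\mathcal E^{\mathrm w}}
\newcommand{\Ew}{E_n^{\mathrm w}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\dk}{\,\frac{d\kappa}{\kappa}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{Upscaling of dislocation pile-ups without the wall assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known continuum limits for pile-ups of edge dislocations on infinitely many slip planes assume that the planes are equidistant and that the dislocations form vertical walls. We study the two-dimensional model in which every dislocation glides independently.

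For equidistant planes we prove that the minimizer consists exactly of walls, for every number of dislocations and all parameter values. We compute the least energy at prescribed density, and we remove the wall assumption from the $\Gamma$-convergence theorem of van Meurs, Muntean and Peletier in all its regimes. For independent random spacings we determine the $\Gamma$-limit in a finite domain. If the domain is long compared with the spacing, walls are then not optimal even at leading order, and the limiting interaction energy is an explicit constant.
\end{abstract}

\noindent\textbf{Keywords:} Plasticity; Edge dislocations; Crystallization; Stochastic homogenization; $\Gamma$-convergence.

\section{Introduction}

Metals deform permanently because dislocations glide along slip planes. Where a grain boundary blocks the glide, the dislocations pile up, and a continuum theory of plasticity has to predict the stress in the pile-up. This stress depends on how the dislocations are arranged, and not only on their density \cite{Roy}.

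Rigorous work on pile-ups with many slip planes has dealt with this by prescribing the arrangement. The planes are taken to be equidistant, and the dislocations are tied together in vertical \emph{walls}, which makes the problem one-dimensional. Geers, Peerlings, Peletier and Scardia \cite{GPPS} found five continuum limits of this model on a half-line. Van Meurs, Muntean and Peletier \cite{MMP} extended the classification to finite domains. Later results on boundary layers \cite{GMPS,vM22} and on walls of two signs \cite{vM18} keep the wall assumption. Its motivation in \cite{GPPS} includes local stability and numerical evidence, but no proof that the walls of a pile-up are globally optimal. Random spacing of the planes and a fully two-dimensional upscaling are posed as open problems in \cite[Section 1.3]{MMP}.

In two dimensions, Mora, Peletier and Scardia \cite{MPS} derived a mean-field limit. Mora, Rondi and Scardia \cite{MRS} proved that the mean-field minimizer under quadratic confinement lies on a vertical line. Grabner and Theil \cite{GT} studied the leading-order asymptotics of discrete interaction energies in connection with the Read--Shockley law. The mean-field energy does not resolve the pile-up, since it does not depend on the horizontal profile of a vertically uniform density. This leaves the following question:

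\begin{center}
\emph{What remains of the results of \cite{GPPS,MMP} if the dislocations are not tied together in walls?}
\end{center}

We set up the model in Section \ref{s:setting}. Theorems \ref{t:equi} and \ref{t:random} in Section \ref{s:upscaling} answer the question for equidistant planes and for random planes.

\subsection{Setting of the microscopic energy}\label{s:setting}

Let $(g_j)_{j\in\Z}$ be independent, identically distributed positive random variables with
\[
\Ex g_0=1,\qquad s^2:=\Var g_0<\infty,\qquad \Ex|\log g_0|<\infty .
\]
Put $S_0=0$ and $S_{j+1}-S_j=g_j$. Slip plane $j$ is the horizontal line at height $hS_j$, so that $s=0$ gives equidistant planes. Each plane carries one pinned and $n$ mobile dislocations of the same sign, at positions
\[
x^j=(x^j_0,\dots,x^j_n),\qquad 0=x^j_0\le x^j_1\le\dots\le x^j_n\le L .
\]
We write $N:=n+1$.

A \emph{configuration} is a random sequence $X=(x^j)_{j\in\Z}$, on any probability space carrying the gaps, such that $(g_j,x^j)_{j\in\Z}$ is stationary. For $s=0$ this includes every vertically periodic arrangement, of any period, by choosing the origin uniformly in a period. A \emph{wall configuration} is one in which all $x^j$ equal the same deterministic vector.

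Two edge dislocations at relative position $(x,y)$ interact through the potential
\[
W(x,y)=\frac{x^2}{x^2+y^2}-\frac12\log(x^2+y^2).
\]
With $\varphi(t):=W(t,1)$ we have $W(x,y)-W(0,y)=\varphi(x/y)$ for $y\ne0$. Up to terms that do not depend on the horizontal positions, the energy per slip plane is therefore
\begin{equation}\label{e:energy}
\cE(X):=\Ex\bigg[K\sum_{0\le i<k\le n}\log\frac{eh}{2\pi(x^0_k-x^0_i)}
+\frac K2\sum_{j\neq0}\sum_{i,k=0}^n\varphi\Big(\frac{x^0_i-x^j_k}{hS_j}\Big)
+\sigma\sum_{i=1}^n x^0_i\bigg].
\end{equation}
Here $K>0$ is a material constant and $\sigma\ge0$ is the load. The series converges absolutely by \eqref{e:summable} below. If $s=0$, then by \eqref{e:Vsum} the wall configuration $x^j\equiv x$ has energy
\begin{equation}\label{e:wall}
\cEw(x):=K\sum_{0\le i<k\le n}V\Big(\pi\frac{x_k-x_i}h\Big)+\sigma\sum_{i=1}^nx_i,
\qquad V(r):=r\coth r-\log|2\sinh r| .
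\end{equation}
This is the energy of \cite{MMP}. It is strictly convex and has a unique minimizer $x^*$.

\subsection{Upscaling}\label{s:upscaling}

We let $L,h,K,\sigma$ depend on $n$ and keep the law of $g_0$ fixed. Given a length $\lambda_n$, a factor $A_n>0$ and a constant $c_n$, we define the \emph{density} of $X$ and the rescaled energy by
\begin{equation}\label{e:En}
\mu_X:=\Ex\,\frac1n\sum_{i=1}^n\delta_{x^0_i/\lambda_n},\qquad
E_n(\mu):=\inf\Big\{\frac{A_n}{K_n}\cE(X)-c_n \,\Big|\, \mu_X=\mu\Big\},
\end{equation}
with $\inf\emptyset=\infty$. The functional $\Ew$ is defined by restricting the infimum to wall configurations. Both act on $\cP([0,\infty))$ with the narrow topology. The dimensionless parameters are the aspect ratio, the load and the position of the barrier:
\[
\alpha_n:=\frac{\pi\lambda_n}{nh_n},\qquad b_n:=\frac{nA_n\sigma_n\lambda_n}{K_n},\qquad \Lambda_n:=\frac{L_n}{\lambda_n}.
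\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{clll}
\hline\hline
$p$ & regime & $A_n$ & $E^{(\mathrm i)}(\mu)$\\ \hline
1 & $\alpha_n\ll1/n$ & $n^{-2}$ & $-\frac12\iint\log|x-x'|\,d\mu\,d\mu$\\
2 & $n\alpha_n\to c$ & $\alpha_n/n$ & $\frac c2\iint V(c(x-x'))\,d\mu\,d\mu$\\
3 & $1/n\ll\alpha_n\ll1$ & $\alpha_n/n$ & $\big(\int_0^\infty V\big)\int\rho^2$\\
4 & $\alpha_n\to c$ & $\alpha_n/n$ & $c\int\rho\sum_{k\ge1}V(kc/\rho)$\\
5 & $\alpha_n\gg1$ & $e^{2(\alpha_n-1)}/(n\alpha_n)$ & $2e^{-2}$ in case (B), $0$ in cases (A) and (C)\\
\hline\hline
\end{tabular}
\caption{Interaction energies for equidistant planes, with $c\in(0,\infty)$. For $p\ge3$ the value is $\infty$ unless $\mu=\rho\,dx$. For $p=5$ it is also $\infty$ unless $\rho\le1$.}
\label{tab}
\end{table}

We first recall the result for walls. Let $s=0$, and let $\alpha_n$ and $A_n$ be as in a row of Table \ref{tab}. Put $c_n=\frac N{2n}\log\frac e{2n\alpha_n}$ if $p=1$, and $c_n=0$ otherwise.\footnote{In \cite{MMP} the factor $N/(2n)$ is $1/2$. The difference matters only if $n\alpha_n$ is exponentially small. Since $V(r)-\log\frac e{2r}$ is nonnegative and increasing, that case follows, with our constant, by comparison with the purely logarithmic energy and with a larger $\alpha_n$.} Assume one of the following:
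\begin{itemize}
\item[(A)] $b_n=b=1$ and $\Lambda_n\to\Lambda=\infty$;
\item[(B)] $\Lambda_n=\Lambda=1$ and $b_n\to b\in[0,\infty)$;
\item[(C)] $p=5$, $b_n=b=1$, $\Lambda_n\to\Lambda\in[1,\infty)$ and $\alpha_n(\Lambda_n-1)\to\infty$.
\end{itemize}
These are the case $q=1$, the cases $q=2,3$, and the particular case of \cite{MMP}. By \cite[Theorems 1.1 and 4.1]{MMP}, sequences along which $\Ew$ is bounded are precompact, and $\Ew$ $\Gamma$-converges to
\begin{equation}\label{e:limit}
E(\mu):=\begin{cases}E^{(\mathrm i)}(\mu)+b\int x\,d\mu&\text{if }\supp\mu\subset[0,\Lambda],\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

For $\mu\in\cP([0,\infty))$ let $\xi(t):=\inf\{x\ge0\mid\mu([0,x])\ge t\}$ be the quantile function, and put
\[
\mu^u:=\frac1n\sum_{i=1}^n\delta_{\xi((i-u)/n)},\qquad 0<u<1 .
\]

\begin{thm}[Equidistant slip planes]\label{t:equi}
Let $s=0$.
\begin{enumerate}
\item[(i)] For all $n\ge1$ and all $L,h,K,\sigma$, the only minimizer of $\cE$ is the wall configuration $x^j\equiv x^*$.
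\item[(ii)] For all $n\ge1$, every scaling in \eqref{e:En} and every $\mu\in\cP([0,\infty))$,
\[
E_n(\mu)=\int_0^1\Ew(\mu^u)\,du .
\]
\item[(iii)] In each of the regimes above, sequences along which $E_n$ is bounded are precompact, and $E_n$ $\Gamma$-converges to the functional $E$ in \eqref{e:limit}.
\end{enumerate}
\end{thm}

For random planes the energy has a different scale. We put $\eps_n:=h_n/L_n$ and take, for every aspect ratio,
\begin{equation}\label{e:scaling}
\lambda_n=L_n,\qquad A_n=\frac1{N^2},\qquad
c_n=\frac n{2N}\log\frac{e\eps_n}{2\pi}+\frac12\sum_{j\ne0}\Ex\,\varphi\Big(\frac1{\eps_nS_j}\Big).
\end{equation}
We also set
\[
U(x,y):=W(x,y)-W(1,y),\qquad c_*:=\log4+\gE-1,
\]
where $\gE=0.577\ldots$ is Euler's constant. Note that $U(x,0)=-\log|x|$.

\begin{thm}[Random slip planes]\label{t:random}
Use the scaling \eqref{e:scaling}, and assume that $b_n\to b\in[0,\infty)$. Then $E_n$ $\Gamma$-converges on $\cP([0,1])$ to $I(\mu)+b\int x\,d\mu$ in each of the following cases.
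\begin{enumerate}
\item[(i)] If $\eps_n\to\infty$, then $I(\mu)=-\frac12\iint\log|x-x'|\,d\mu\,d\mu$.
\item[(ii)] If $\eps_n\to\eps\in(0,\infty)$, then
\begin{equation}\label{e:cell}
I(\mu)=\inf\ \frac12\sum_{j\in\Z}\Ex\iint U(x-x',\eps S_j)\,d\mu_0(x)\,d\mu_j(x').
\end{equation}
The infimum is over random $\mu_j\in\cP([0,1])$ such that $(g_j,\mu_j)_{j\in\Z}$ is stationary and $\Ex\mu_0=\mu$.
\item[(iii)] If $\eps_n\to0$ and $\log(1/\eps_n)\ll n$, then $I(\mu)=\frac12s^2c_*$ for every $\mu$.
\end{enumerate}
\end{thm}

\subsection{Discussion}

\begin{itemize}
\item Parts (i) and (ii) of Theorem \ref{t:equi} involve no limit. Every statement about the minimizer of the wall model, including the boundary-layer profile of \cite{GMPS,vM22}, therefore holds for the two-dimensional minimizer. Lemma \ref{l:wall} gives a sharp lower bound for the cost of misalignment. Theorem \ref{t:unequal} shows that even the equal number of dislocations per plane need not be imposed.

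\item Since $\eps_n=\pi/(n\alpha_n)$, the three cases of Theorem \ref{t:random} correspond to $p=1$, to $p=2$, and to $p=3,4,5$. For $s>0$ the last three regimes merge at leading order, and the law of the gaps enters the limit only through its variance.

\item Zaiser and Groma \cite{ZG} observed that walls on common random slip planes interact like single dislocations on one plane, that is, logarithmically. By Theorem \ref{t:random}(iii), this interaction does not survive when the dislocations are released from the walls. A vanishing relative change of the density on each plane removes the dependence of the interaction energy on $\mu$. This is a form of screening; see \cite{GGK} for the physical idea. Walls miss the minimal energy by a fixed amount (Corollary \ref{c:gap}). Within our class of spacings, Theorem \ref{t:equi}(i) thus has no analogue for any $s>0$.
\end{itemize}

For equidistant planes we cover the whole range of \cite{MMP}. For random planes we cover $L_n\lesssim nK_n/\sigma_n$, which contains the finite-domain case (B), except for exponentially large aspect ratios. We do not determine the limit for random planes when $L_n\gg nK_n/\sigma_n$, nor the next-order term in Theorem \ref{t:random}(iii).

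Section \ref{s:prelim} collects Fourier representations of $W$ and facts about the slip planes. Sections \ref{s:equi} and \ref{s:random} prove the two theorems. Section \ref{s:further} treats minimizers and unequal numbers of dislocations. The Appendix solves an auxiliary minimization problem.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

\begin{itemize}
\item $\cL$ is the Lebesgue measure, $\weakto$ is narrow convergence, and $\hat w(\kappa):=\int w(y)e^{-\mathrm i\kappa y}dy$.
\item $G(t):=(1-|t|)e^{-|t|}$, $\ M(t):=(1+|t|)e^{-|t|}$ and $\ m(\kappa):=4/(4+\kappa)$.
\item For a complex measure $\omega$ on $[0,1]$, we write $M_\kappa(\omega):=\iint M(\kappa(x-x'))\,d\omega(x)\,d\bar\omega(x')$. This is a nonnegative quadratic form, because $\hat M(t)=4/(1+t^2)^2$.
\item Once $\eps>0$ is given, $y_j:=\eps S_j$.
\end{itemize}

\subsection{Properties of the interaction potential}

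We have $|\varphi(t)|\le\frac12\log(1+t^2)$, and $U(x,y)=\varphi(x/y)-\varphi(1/y)$ for $y\neq0$. Hence
\begin{equation}\label{e:Ubound}
|U(x,y)|\le\log(1+y^{-2})\qquad\text{for }|x|\le1,\ y\ne0 .
\end{equation}
Moreover,
\begin{equation}\label{e:summable}
\sum_{j\ne0}\Ex\log(1+t^2/S_j^2)<\infty\qquad\text{for all }t>0 .
\end{equation}
Indeed, the expected number of points $S_j$ in a unit interval is bounded, which controls the terms with $|S_j|>1/2$. For $r\le1/2$ and $j\ge1$ we have $\mathbb P(S_j\le r)\le\mathbb P(g_0\le r)\,\mathbb P(g_0\le1/2)^{j-1}$. Together with $\Ex|\log g_0|<\infty$ this controls the other terms.

The partial fraction expansion of $\coth$ and the product formula for $\sinh$ give
\begin{equation}\label{e:Vsum}
V(\pi x)=\log\frac e{2\pi|x|}+\sum_{j\ne0}\varphi(x/j).
\end{equation}

We use one Fourier representation in each variable:
\begin{align}
\varphi(x/y)&=\int_0^\infty(\cos\kappa x-1)\,G(\kappa y)\dk\qquad(y\ne0),\label{e:Fx}\\
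U(x,y)&=\int_0^\infty\big(M(\kappa x)-M(\kappa)\big)\cos\kappa y\dk .\label{e:Fy}
\end{align}
Both follow from $\int_0^\infty e^{-\kappa r}\cos\kappa t\,d\kappa=r/(r^2+t^2)$ and its integral with respect to $r$.

The next lemma is the source of the constant $c_*$. It is proved in the Appendix.

\begin{lem}[Least energy of one vertical mode]\label{l:cap}
Let $\kappa>0$. Every complex measure $\omega$ on $[0,1]$ satisfies $M_\kappa(\omega)\ge m(\kappa)|\omega([0,1])|^2$. The infimum of $M_\kappa(\omega)$ over real $\omega\in L^\infty(0,1)$ with $\int\omega=1$ equals $m(\kappa)$. Furthermore,
\begin{equation}\label{e:cstar}
\int_0^\infty\big(m(\kappa)-M(\kappa)\big)\dk=c_* .
\end{equation}
\end{lem}

\subsection{Second-order properties of the slip planes}\label{s:spectral}

This subsection is needed only for random planes. We refer to \cite{DVJ} for stationary random measures, Palm distributions and renewal processes.

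We call $f:\R\to\R$ \emph{admissible with symbol $a$} if $a$ is continuous on $[0,\infty)$ and
\[
f(y)=\int_0^\infty a(\kappa)\cos\kappa y\,d\kappa,\qquad |a(\kappa)|\le\frac C{1+\kappa^2},\qquad |f(y)|\le\frac C{1+y^2}.
\]
In that case $\int_\R f=\pi a(0)$. If $a\in C^2([0,\infty))$ and $a,a',a''$ decay exponentially, the bound on $f$ is automatic, since two integrations by parts give
\begin{equation}\label{e:ibp}
|f(y)|\le\big(|a'(0)|+\|a''\|_{L^1}\big)\,y^{-2}.
\end{equation}

Let $\eta,\eta'$ be jointly stationary real random measures on $\R$ whose total variations on $[0,1]$ are square integrable. For admissible $f$ we define a symmetric bilinear form and a Hilbert seminorm by
\[
\langle\eta,\eta'\rangle_f:=\Ex\int_{(0,1]}\int_\R f(y'-y)\,d\eta'(y')\,d\eta(y),\qquad
\|\eta\|^2:=\int_0^1\Ex\,\eta((0,t])^2\,dt .
\]
By the Bochner--Schwartz theorem there is a positive measure $\Gamma_\eta$ on $[0,\infty)$, the spectral measure, such that
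\begin{equation}\label{e:bochner}
\langle\eta,\eta\rangle_f=\int a\,d\Gamma_\eta .
\end{equation}
This holds first for Schwartz functions. It extends to admissible $f$ by cut-off and mollification, because the measures on both sides are translation bounded. The choice $f(y)=(t-|y|)_+$ yields
\begin{equation}\label{e:variance}
\Ex\,\eta((0,t])^2=\frac2\pi\int\frac{1-\cos\kappa t}{\kappa^2}\,d\Gamma_\eta(\kappa).
\end{equation}
Integrating over $t\in(0,1)$ gives $\int(1+\kappa^2)^{-1}d\Gamma_\eta\le C\|\eta\|^2$. By \eqref{e:bochner} and polarization,
\begin{equation}\label{e:cont}
|\langle\eta,\eta'\rangle_f|\le C_f\,\|\eta\|\,\|\eta'\| .
\end{equation}

Let $\Pi$ be the stationary renewal process whose Palm version is $\{S_j\}$. For $\eps>0$ put
\[
\nu:=\eps\sum_{y\in\Pi}\delta_{\eps y},\qquad \zeta:=\eps^{-1/2}(\nu-\cL),
\]
and let $Z$ be the right-continuous primitive of $\zeta$ with $Z(0)=0$. We use the classical fact that $t^{-1/2}(\#(\Pi\cap(0,t])-t)$ converges in law as $t\to\infty$ to a centred Gaussian of variance $s^2$, with convergence of the variance. For $t\le1$ the second moment of $\#(\Pi\cap(0,t])$ is at most $Ct$. Therefore
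\begin{equation}\label{e:Z}
\Ex Z(t)^2\le C|t|,\qquad \lim_{\eps\to0}\Ex Z(t)^2=s^2|t|,
\end{equation}
and for each fixed $t$ the variables $Z(t)^2$ are uniformly integrable along any sequence $\eps\to0$.

\begin{lem}[Spectrum of the planes]\label{l:spec}
For admissible $f$ with symbol $a$,
\[
\sum_{j\in\Z}\Ex f(y_j)=\frac{\pi a(0)}\eps+\int a\,d\Gamma_\zeta .
\]
Moreover $\Gamma_\zeta([0,t])\le Ct$ for all $t,\eps>0$, and $\Gamma_\zeta\to s^2\cL$ vaguely on $[0,\infty)$ as $\eps\to0$.
\end{lem}

\begin{proof}
By Campbell's formula the sum equals $\eps^{-1}\langle\nu,\nu\rangle_f=\eps^{-1}\int f+\langle\zeta,\zeta\rangle_f$. Restricting the integral in \eqref{e:variance} to $\kappa\le1/t$ and using \eqref{e:Z} gives $\Gamma_\zeta([0,1/t])\le C/t$. This bound allows us to pass to the limit in \eqref{e:variance}. Every vague limit point $\Gamma$ thus satisfies $\frac2\pi\int(1-\cos\kappa t)\kappa^{-2}d\Gamma=s^2t$ for all $t>0$. The measure $s^2\cL$ has this property, and it is the only one by uniqueness in the L\'evy--Khintchine formula.
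\end{proof}

\section{Proof of Theorem \ref{t:equi}}\label{s:equi}

In this section $s=0$. We first compare a configuration with the walls obtained by copying one of its planes to all the others. We then optimize over one plane at prescribed density.

\subsection{Comparison with walls}

\begin{lem}[Cost of misalignment]\label{l:wall}
For a configuration $X$ put $z_j(\kappa):=\sum_{k=0}^n e^{\mathrm i\kappa x^j_k/h}$. Then
\[
\cE(X)\ge\Ex\,\cEw(x^0)+\frac K4\int_0^\infty\psi(\kappa)\,\Ex|z_1(\kappa)-z_0(\kappa)|^2\dk,
\qquad \psi(\kappa):=\frac{\kappa\cosh\kappa-\sinh\kappa}{\sinh^2\kappa}>0 .
\]
Equality holds for configurations of period two.
\end{lem}

\begin{proof}
We may take $h=1$. By \eqref{e:Vsum} we have $\cE(X)=\Ex\,\cEw(x^0)+\frac K2D$, where
\[
D:=\sum_{j\ne0}\sum_{i,k=0}^n\Ex\Big[\varphi\Big(\frac{x^0_i-x^j_k}j\Big)-\varphi\Big(\frac{x^0_i-x^0_k}j\Big)\Big].
\]
Inserting \eqref{e:Fx}, we find
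\begin{equation}\label{e:D}
D=\int_0^\infty\sum_{j\in\Z}G(\kappa j)\,\Ex\big[\operatorname{Re}(z_j\bar z_0)-|z_0|^2\big]\dk .
\end{equation}
The interchange of sum and integral is allowed. Indeed, the expectation equals $-\frac12\Ex|z_j-z_0|^2$, which is $O(\min\{1,\kappa^2\})$ uniformly in $j$, and $\sum_{j\ne0}|G(\kappa j)|\le C/\kappa$.

Fix $\kappa>0$. The sequence $(z_j)$ is stationary, so Herglotz's theorem gives a finite positive measure $\varpi$ on $(-\pi,\pi]$ with $\Ex z_j\bar z_0=\int e^{\mathrm ij\theta}d\varpi(\theta)$. The sum in \eqref{e:D} equals $\int(F(\theta)-F(0))\,d\varpi(\theta)$, where
\[
F(\theta):=\sum_{j\in\Z}G(\kappa j)\cos j\theta
=\frac\partial{\partial\kappa}\Big(\kappa\sum_{j\in\Z}e^{-\kappa|j|}\cos j\theta\Big)
=\frac\partial{\partial\kappa}\,\frac{\kappa\sinh\kappa}{\cosh\kappa-\cos\theta}.
\]
Put $v:=(\cosh\kappa-\cos\theta)^{-1}$ and $v_0:=(\cosh\kappa-1)^{-1}$. Then $F(\theta)=(\sinh\kappa+\kappa\cosh\kappa)\,v-\kappa v^2\sinh^2\kappa$, and so
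\[
F(\theta)-F(0)=(v_0-v)\big(\kappa(v+v_0)\sinh^2\kappa-\sinh\kappa-\kappa\cosh\kappa\big).
\]
From $v\ge(\cosh\kappa+1)^{-1}$ we obtain
\[
(v+v_0)\sinh^2\kappa\ge2\cosh\kappa,\qquad
v_0-v=(1-\cos\theta)\,vv_0\ge\frac{1-\cos\theta}{\sinh^2\kappa}.
\]
Since $\kappa\cosh\kappa>\sinh\kappa$, it follows that
\begin{equation}\label{e:key}
F(\theta)-F(0)\ge\psi(\kappa)(1-\cos\theta),
\end{equation}
with equality at $\theta=0$ and $\theta=\pi$. Finally, $\int(1-\cos\theta)\,d\varpi=\frac12\Ex|z_1-z_0|^2$. For period two, $\varpi$ is supported on $\{0,\pi\}$.
\end{proof}

By the lemma, $\cE(X)\ge\Ex\,\cEw(x^0)\ge\cEw(x^*)$. Equality forces $x^0=x^*$ almost surely, and then $x^j=x^*$ for all $j$ by stationarity. This proves part (i).

\subsection{The energy for fixed $n$}

The next lemma is known. It goes back to Hubbard \cite{Hub} on the lattice; see \cite{CDD,DLN} for its form in optimal transport. We include a proof. We allow the number of mobile points to vary, and we define $\cEw$ by \eqref{e:wall} for any number of them.

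\begin{lem}[Optimal plane at prescribed density]\label{l:interlace}
Let $x$ consist of the pinned point $0$ and a random bounded number of mobile points in $[0,L]$. Suppose that the mobile points have mean counting measure $n\mu$, where $\mu\in\cP([0,L])$. Let $x(u)$ consist of $0$ and the points $\xi((i-u)/n)$, $1\le i\le n$. Then
\[
\Ex\,\cEw(x)\ge\int_0^1\cEw(x(u))\,du\qquad\text{and}\qquad\int_0^1\mu^u\,du=\mu .
\]
\end{lem}

\begin{proof}
The definition of $\xi$ gives
\begin{equation}\label{e:cdf}
n\mu^u((-\infty,t])=\big\lfloor n\mu((-\infty,t])+u\big\rfloor .
\end{equation}
Integration over $u$ proves the second claim.

The function $v(d):=V(\pi d/h)$ is convex on $(0,\infty)$ and vanishes at infinity together with its derivative. Hence $v(d)=\int_0^\infty(r-d)_+v''(r)\,dr$. If $Y_{t,r}$ is the number of points of $x$ in $(t,t+r]$, then
\[
\sum_{i<k}v(x_k-x_i)=\int_0^\infty\!\!\int_\R\binom{Y_{t,r}}2\,dt\;v''(r)\,dr .
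\]
Fix $t$ and $r$, and let $u$ be uniform on $(0,1)$. By \eqref{e:cdf}, the corresponding count for $x(u)$ has the same mean as $Y_{t,r}$ and takes values in a set $\{l,l+1\}$. For all integers $Y$ we have $\binom Y2\ge lY-\binom{l+1}2$, with equality on $\{l,l+1\}$. The mean interaction energy of $x(u)$ is therefore at most that of $x$. The mean load terms agree.
\end{proof}

For part (ii) we may take $\lambda_n=1$. If $\supp\mu\not\subset[0,L]$, both sides are infinite. Otherwise Lemmas \ref{l:wall} and \ref{l:interlace} give the inequality ``$\ge$''. Equality is attained by the configuration $x^j=x(u)$ for all $j$, with a single uniformly distributed $u$.

\subsection{Compactness and $\Gamma$-convergence}

In all regimes $\Ew\ge0$. This is clear for $p\ge2$. For $p=1$ we use $V(r)\ge\log\frac e{2r}$, which holds because the difference vanishes at $0$ and has derivative $1/r-r/\sinh^2r\ge0$. It shows that the interaction part of $\Ew(\mu)$ is at least $-\int\log_+x\,d\mu$. This bound is zero in case (B) and is compensated by the load in case (A).

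By \eqref{e:cdf}, the distribution functions of $\mu$ and $\mu^u$ differ by at most $1/n$.

\emph{Compactness.} Let $E_n(\mu_n)\le C$. By part (ii) there are $u_n$ with $\Ew(\mu_n^{u_n})\le C$. Then $(\mu_n^{u_n})$ is precompact by \cite{MMP}, and hence so is $(\mu_n)$.

\emph{The liminf inequality.} If $\mu_n\weakto\mu$, then $\mu_n^u\weakto\mu$ for every $u$. Part (ii), Fatou's lemma and \cite{MMP} give
\[
\liminf_{n\to\infty}E_n(\mu_n)\ge\int_0^1\liminf_{n\to\infty}\Ew(\mu_n^u)\,du\ge E(\mu).
\]

\emph{The limsup inequality.} Since $E_n\le\Ew$, every recovery sequence for $\Ew$ is one for $E_n$. This completes the proof of Theorem \ref{t:equi}. \qed

\section{Proof of Theorem \ref{t:random}}\label{s:random}

We measure positions in units of $L_n$, and put $y_j=\eps_nS_j$. The constant $c_n$ in \eqref{e:scaling} is chosen so that
\[
\frac{\cE(X)}{K_nN^2}-c_n=\frac12H_n(X)+b_n\int x\,d\mu_X,\qquad
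H_n(X):=\frac1{N^2}\,\Ex\sum_{i=0}^n\ \sum_{(j,k)\ne(0,i)}U(x^0_i-x^j_k,y_j).
\]
The load term converges continuously on $\cP([0,1])$, so only $H_n$ has to be treated.

A \emph{field} is a random sequence $(\mu_j)_{j\in\Z}$ in $\cP([0,1])$ such that $(g_j,\mu_j)_j$ is stationary. For a field and a kernel $P$ we write
\[
Q[P]:=\sum_{j\in\Z}\Ex\iint P(x-x',y_j)\,d\mu_0(x)\,d\mu_j(x').
\]
We treat case (i) as case (ii) with $\eps=\infty$, where the terms with $j\neq0$ are absent from \eqref{e:cell}. The infimum is then attained at $\mu_0=\mu$ by Jensen's inequality, since \eqref{e:Fy} at $y=0$ shows that the logarithmic energy is convex on $\cP([0,1])$.

\subsection{The liminf inequality}

Let $X_n$ be configurations with $\mu_{X_n}\weakto\mu$, and consider the fields $\mu_j^n:=\frac1N\sum_{i=0}^n\delta_{x^j_i}$.

\medskip\noindent\textbf{Cases (i) and (ii).}
Pass to a subsequence that realizes $\liminf H_n(X_n)$. The laws of $(g_j,\mu^n_j)_j$ are tight in the product topology. A further subsequence therefore converges in law to some $(g_j,\mu_j)_j$, and $(\mu_j)$ is a field with $\Ex\mu_0=\mu$.

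Each term of $H_n$ with $j\ne0$ converges to the corresponding term of the sum in \eqref{e:cell}, since \eqref{e:Ubound} provides uniform integrability. By \eqref{e:summable} their sum converges as well. For every $T>0$, the term $j=0$ is at least
\[
\Ex\iint\min\{T,-\log|x-x'|\}\,d\mu^n_0\,d\mu^n_0-\frac TN .
\]
Letting $n\to\infty$ and then $T\to\infty$ gives $\liminf H_n(X_n)\ge2I(\mu)$.

\medskip\noindent\textbf{Case (iii).}
We write $\eps=\eps_n$ and $\mu_j=\mu_j^n$. To restore the diagonal we introduce
\[
U_\tau(x,y):=\int_0^\infty\big(e^{-\kappa\tau}M(\kappa x)-M(\kappa)\big)\cos\kappa y\dk,\qquad\tau>0 .
\]
With $r=|x|+\tau$ we have
\[
\partial_\tau U_\tau(x,y)=-\frac r{r^2+y^2}-\frac{|x|(r^2-y^2)}{(r^2+y^2)^2}\le0 .
\]
Hence $U_\tau\le U$. Since $U_\tau(0,0)=\log(1/\tau)-1$, we obtain
\begin{equation}\label{e:diag}
H_n(X_n)\ge Q[U_\tau]-\frac{\log(1/\tau)}N .
\end{equation}

Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\delta<1$ put $\vartheta_\delta:=\vartheta(\kappa/\delta)$. We split $U_\tau=P_\delta+R_\delta+f_\delta$, where the three parts, as functions of $y$, have the symbols
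\[
\frac{e^{-\kappa\tau}}\kappa(1-\vartheta_\delta)\big(M(\kappa x)-m(\kappa)\big),\qquad
\frac{e^{-\kappa\tau}}\kappa\,\vartheta_\delta\,\big(M(\kappa x)-1\big),\qquad
\frac{e^{-\kappa\tau}\big((1-\vartheta_\delta)m(\kappa)+\vartheta_\delta\big)-M(\kappa)}\kappa .
\]
By \eqref{e:ibp}, all three are admissible, uniformly in $|x|\le1$. We estimate them for fixed $n$ and $\tau$.

Lemma \ref{l:cap}, applied for each $\kappa$ to $\omega=\sum_{j=1}^Je^{\mathrm i\kappa y_j}\mu_j$, gives
\[
\sum_{j,l=1}^J\iint P_\delta(x-x',y_l-y_j)\,d\mu_j(x)\,d\mu_l(x')\ge0 .
\]
We take expectations, divide by $J$ and let $J\to\infty$. By stationarity this yields $Q[P_\delta]\ge0$.

The function $\kappa\mapsto(M(\kappa x)-1)/\kappa$ vanishes at $0$ and is bounded in $C^2([0,2])$, uniformly in $|x|\le1$. With \eqref{e:ibp} this gives $|R_\delta(x,y)|\le C\min\{\delta^2,y^{-2}\}$. Hence $Q[R_\delta]\to0$ as $\delta\to0$.

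The kernel $f_\delta$ does not depend on $x$. Its symbol equals $-\tau$ at $\kappa=0$ and is bounded below by
\[
a_\tau(\kappa):=\frac{e^{-\kappa\tau}m(\kappa)-M(\kappa)}\kappa .
\]
By Lemma \ref{l:spec}, $Q[f_\delta]\ge-\pi\tau/\eps+\int a_\tau\,d\Gamma_\zeta$.

We let $\delta\to0$ and choose $\tau=\eps/N$. Then \eqref{e:diag} becomes
\[
H_n(X_n)\ge\int a_\tau\,d\Gamma_\zeta-\frac{\pi+\log(N/\eps)}N .
\]
The last term vanishes as $n\to\infty$ by assumption. Furthermore $|a_\tau|\le C/(1+\kappa^2)$ for $\tau\le1$, and $a_\tau\to a_0$ locally uniformly on $[0,\infty)$. Lemma \ref{l:spec} and \eqref{e:cstar} now give $\liminf H_n(X_n)\ge s^2c_*$.

\subsection{The limsup inequality}

We turn fields into configurations by sampling. Let $(\mu_j)$ be a field with $Q[U]<\infty$. Conditionally on the field and the gaps, draw $n$ points with law $\mu_j$ on each plane $j$, all independently. Sorting them and adding the pinned point gives a configuration $X$ with $\mu_X=\Ex\mu_0$. We distinguish pairs with zero, one and two pinned points. Using stationarity and $U(\cdot,0)\ge0$ on $[-1,1]$, we find
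\begin{equation}\label{e:sample}
H_n(X)\le\frac{n^2}{N^2}\,Q[U]+\frac{2n}{N^2}\,Q_1+\frac1{N^2}\,Q_2,
\end{equation}
where
\[
Q_1:=\sum_{j\in\Z}\Ex\int U(x,y_j)\,d\mu_j(x),\qquad Q_2:=\sum_{j\ne0}\Ex\,U(0,y_j).
\]

\medskip\noindent\textbf{Cases (i) and (ii).}
Take a competitor of finite energy in \eqref{e:cell}, and push each $\mu_j$ forward by $x\mapsto(1+nx)/N$. The term $j=0$ of $Q[U]$ changes by $\log(N/n)$. The sum of the other terms converges to its value in \eqref{e:cell}, by \eqref{e:Ubound} and \eqref{e:summable}. Moreover $Q_1\le\log N+C$ and $Q_2\le C$. The limsup inequality follows from \eqref{e:sample} by taking the infimum over the competitors.

\medskip\noindent\textbf{Case (iii).}
The upper $\Gamma$-limit is lower semicontinuous and the claimed limit is continuous. It is therefore enough to treat $\mu=\rho\,dx$ with $\rho$ bounded and $\inf\rho>0$. Given $\delta>0$, we construct $X_n$ with $\mu_{X_n}\weakto\mu$ and $\limsup H_n(X_n)\le s^2(c_*+\delta)$. Constants may depend on $\rho$ and $\delta$, but not on $\eps=\eps_n$.

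\emph{Step 1: the profile of each vertical mode.}
We claim that there are finitely many real $p_1,\dots,p_R\in L^\infty(0,1)$ of mean zero, and real even Schwartz functions $w_r$ with $\hat w_r\in C_c^\infty(\R\setminus\{0\})$, such that
\begin{equation}\label{e:profile}
\int_0^\infty\big(M_\kappa(\omega_\kappa)-M(\kappa)\big)\dk\le c_*+\delta,\qquad
\omega_\kappa:=\rho+\sum_{r=1}^R\hat w_r(\kappa)\,p_r .
\end{equation}

The function $(M_\kappa(\rho)-m(\kappa))/\kappa$ is nonnegative, bounded, and $O(\kappa^{-2})$ at infinity. Choose a compact interval $T\subset(0,\infty)$ outside which its integral is at most $\delta/2$. By Lemma \ref{l:cap} and continuity in $\kappa$, we can cover $T$ by finitely many open intervals $T_r\Subset(0,\infty)$ and find $p_r$ such that
\[
M_\kappa(\rho+p_r)\le m(\kappa)+\tfrac\delta2\,\kappa e^{-\kappa}\qquad\text{for }\kappa\in T_r .
\]
Take nonnegative $\hat w_r\in C_c^\infty(T_r)$ whose sum is at most $1$ and equals $1$ on $T$, and extend them evenly. Then \eqref{e:profile} follows from the convexity of $M_\kappa$ and \eqref{e:cstar}.

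\emph{Step 2: the field.}
Let $w$ be a real even Schwartz function with $\hat w=1$ on the supports of all $\hat w_r$. Let $\mathcal T$ denote truncation at the levels $\pm\eps^{-1/4}$. With the notation of Section \ref{s:spectral}, put
\[
B_r:=w_r*\zeta=\eps^{-1/2}\,w_r*\nu,\qquad \tilde B_r:=w*(\mathcal TB_r).
\]
Then $w*B_r=B_r$ and $|\tilde B_r|+|\tilde B_r'|\le C\eps^{-1/4}$. Evaluating these functions for the Palm version $\nu=\eps\sum_j\delta_{y_j}$, we define
\[
\rho_j:=\rho+\sqrt\eps\,\sum_{r=1}^R\tilde B_r(y_j)\,p_r .
\]
We have $\int\rho_j=1$ and $\|\rho_j-\rho\|_\infty\le C\eps^{1/4}$. Moreover, $\rho_j$ is a fixed function of the gap sequence shifted by $j$. For large $n$, the measures $\mu_j=\rho_j\,dx$ thus form a field, and $\Ex\mu_0\weakto\mu$.

\emph{Step 3: linearization.}
We return to the stationary version of $\nu$ and show that
\begin{equation}\label{e:linear}
\|\tilde B_r\nu-B_r\cL\|\to0 .
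\end{equation}
Since $B_r(0)=-\int w_r'Z$, we have $B_r(0)^2\le C\int|w_r'|Z^2$. By \eqref{e:Z}, $\Ex B_r(0)^2$ is bounded, so the event $\{|B_r(0)|>\eps^{-1/4}\}$ has vanishing probability. The uniform integrability of each $Z(y)^2$ and dominated convergence in $y$ show that the expectation of $B_r(0)^2$ on this event tends to zero. Consequently
\[
\Ex|\tilde B_r(0)-B_r(0)|^2\le\|w\|_{L^1}^2\,\Ex|\mathcal TB_r(0)-B_r(0)|^2\to0 .
\]
For $0<t\le1$, integration by parts gives
\[
(\tilde B_r\nu-B_r\cL)((0,t])=\sqrt\eps\,\Big(\tilde B_r(t)Z(t)-\int_0^t\tilde B_r'Z\Big)+\int_0^t(\tilde B_r-B_r).
\]
In $L^2(\mathbb P)$ the first term is $O(\eps^{1/4})$ and the second is $o(1)$, uniformly in $t$. This proves \eqref{e:linear}.

\emph{Step 4: the energy of the field.}
Put $p_0:=\rho$. For $0\le r,r'\le R$ let
\[
f_{rr'}(y):=\iint U(x-x',y)\,p_r(x)\,p_{r'}(x')\,dx\,dx'.
\]
By \eqref{e:Fy} its symbol is
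\[
a_{rr'}(\kappa)=\frac1\kappa\iint\big(M(\kappa(x-x'))-M(\kappa)\big)\,p_r(x)\,p_{r'}(x')\,dx\,dx',
\]
which is $O(\kappa)$ at $0$ and $O(\kappa^{-2})$ at infinity. Together with \eqref{e:Ubound}, this shows that $f_{rr'}$ is admissible and has integral zero.

Let $\eta_0:=\eps^{-1/2}\nu$, and $\eta_r:=\tilde B_r\nu$ for $r\ge1$. Campbell's formula gives
\[
Q[U]=\sum_{r,r'=0}^R\langle\eta_r,\eta_{r'}\rangle_{f_{rr'}} .
\]
Since $\int f_{rr'}=0$, we may replace $\eta_0$ by $\zeta$. The seminorms $\|\zeta\|$ and $\|B_r\cL\|$ are bounded. By \eqref{e:cont} and \eqref{e:linear}, replacing $\eta_r$ by $(w_r*\zeta)\cL$ for $r\ge1$ therefore causes an error $o(1)$. Moving the convolutions onto $f_{rr'}$ multiplies its symbol by $\hat w_r\hat w_{r'}$, where $\hat w_0:=1$. By \eqref{e:bochner},
\[
Q[U]=\int\sum_{r,r'=0}^Ra_{rr'}\,\hat w_r\hat w_{r'}\,d\Gamma_\zeta+o(1)
=\int\frac{M_\kappa(\omega_\kappa)-M(\kappa)}\kappa\,d\Gamma_\zeta(\kappa)+o(1).
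\]
Lemma \ref{l:spec} and \eqref{e:profile} yield $\limsup Q[U]\le s^2(c_*+\delta)$.

\emph{Step 5: the pinned dislocations.}
The functions $f_r(y):=\int U(x,y)p_r(x)\,dx$ are admissible with integral zero, for the same reasons as in Step 4. Hence $Q_1=\sum_{r=0}^R\langle\eta_0,\eta_r\rangle_{f_r}$, and this is $O(1)$ by \eqref{e:cont} after replacing $\eta_0$ by $\zeta$.

For $Q_2$ we write $U(0,y_j)=U(\eps,y_j)-\varphi(1/S_j)$. The function $U(\eps,\cdot)$ is admissible. Its symbol $(M(\kappa\eps)-M(\kappa))/\kappa$ vanishes at $0$ and is at most $C\min\{1,\kappa^{-1},\eps^{-1}\kappa^{-2}\}$. Since $U(\eps,0)\ge0$, Lemma \ref{l:spec} and \eqref{e:summable} give $Q_2\le C(1+\log(1/\eps))$.

By \eqref{e:sample}, the sampled configurations satisfy $\limsup H_n(X_n)\le s^2(c_*+\delta)$. This completes the proof of Theorem \ref{t:random}. \qed

\section{Further results and applications}\label{s:further}

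\subsection{Minimizers for random slip planes}

\begin{cor}[Walls are not optimal]\label{c:gap}
In case (iii) of Theorem \ref{t:random},
\[
\lim_{n\to\infty}\big(\inf E_n\big)=\frac{s^2}2(\log4+\gE-1),\qquad
\liminf_{n\to\infty}\big(\inf\Ew\big)\ge\frac{s^2}2\log4 .
\]
If $b>0$ and $E_n(\mu_n)-\inf E_n\to0$, then $\mu_n\weakto\delta_0$.
\end{cor}

\begin{proof}
The statements about $E_n$ follow from $\Gamma$-convergence on the compact space $\cP([0,1])$.

Let $X_n$ be wall configurations. Their fields $\mu^n_j=\mu^n$ are deterministic, and we may assume that $\mu^n\weakto\mu$. From \eqref{e:diag} with $\tau=\eps_n/N$ and Lemma \ref{l:spec} we get
\[
H_n(X_n)\ge\int\frac{e^{-\kappa\tau}M_\kappa(\mu^n)-M(\kappa)}\kappa\,d\Gamma_\zeta(\kappa)-o(1).
\]
The integrands are uniformly bounded near $0$, converge locally uniformly on $(0,\infty)$, and are at least $-M(\kappa)/\kappa$. By Lemma \ref{l:spec} and \eqref{e:Fy},
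\[
\liminf_{n\to\infty}H_n(X_n)\ge s^2\int_0^\infty\big(M_\kappa(\mu)-M(\kappa)\big)\dk=-s^2\iint\log|x-x'|\,d\mu\,d\mu\ge s^2\log4 .
\]
The last step uses that $[0,1]$ has logarithmic capacity $1/4$. The load term is nonnegative.
\end{proof}

\subsection{Unequal numbers of dislocations}

We return to equidistant planes, with $h=1$, and allow dislocations to change planes. Consider an arrangement of period $J$ in which plane $j$ carries the pinned dislocation and $n_j\ge0$ mobile ones in $[0,L]$. Only the total $n_1+\dots+n_J=nJ$ is prescribed.

Let $W_J(x,l)$ be the interaction of a dislocation with a $J$-periodic column at offset $(x,l)$, normalized to vanish as $|x|\to\infty$. Thus $W_J(x,0)=V(\pi x/J)$. For $l\notin J\Z$, the function $W_J(\cdot,l)$ equals $\sum_{j\in l+J\Z}\varphi(\cdot/j)$ plus a constant, and \eqref{e:Fx} gives
\begin{equation}\label{e:WJ}
W_J(x,l)=\int_0^\infty\cos\kappa x\sum_{j\in l+J\Z}G(\kappa j)\dk .
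\end{equation}
Here the inner sum is $O(\kappa)$ at $0$, by Poisson summation and $\hat G(t)=4t^2/(1+t^2)^2$. The integral therefore converges absolutely, and it vanishes as $|x|\to\infty$ by the Riemann--Lebesgue lemma. The energy per plane is
\[
\cE_J:=\frac1J\Big(K\sum W_J(x^j_i-x^l_k,\,j-l)+\sigma\sum x^j_i\Big)+\frac{KN}2\log J .
\]
The sums run over the unordered pairs of distinct dislocations in one period and over the dislocations in one period. The last term is a constant, chosen so that $\cE_J=\cE$ if all $n_j=n$.

\begin{thm}[Equal numbers are optimal]\label{t:unequal}
For every $J\ge1$, the only minimizer of $\cE_J$ has $n_j=n$ and $x^j=x^*$ for all $j$.
\end{thm}

\begin{proof}
By \eqref{e:Vsum} and the normalization at infinity, $\sum_{l=0}^{J-1}W_J(x,l)=V(\pi x)$. Letting $x\to0$ gives $\sum_{l=1}^{J-1}W_J(0,l)=-\log J$. Choose the origin uniformly in a period. These two identities and \eqref{e:WJ} show that
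\[
\cE_J=\Ex\,\cEw(x^0)+\tfrac K2D,
\]
with $D$ given by \eqref{e:D} and $z_j$ summed over all dislocations on plane $j$. By Herglotz's theorem and \eqref{e:key}, $D\ge0$. Lemma \ref{l:interlace} then gives $\cE_J\ge\int_0^1\cEw(x(u))\,du\ge\cEw(x^*)$.

If equality holds, then $x(u)=x^*$ for almost every $u$. Hence $\mu=\int_0^1\mu^u\,du$ is supported on $\{x^*_1,\dots,x^*_n\}$. Since the energy is finite, each plane has at most one dislocation at each of these points. As there are $nJ$ mobile dislocations per period, each plane has exactly one at each point.
\end{proof}

\appendix
\section{Technical steps}

\begin{proof}[Proof of Lemma \ref{l:cap}]
We use the standard duality between a positive definite kernel and its reproducing kernel Hilbert space. The function $M(\kappa\,\cdot)$ is the Green's function of $\mathcal A:=(4\kappa^3)^{-1}(\kappa^2-\partial_x^2)^2$. Hence $M_\kappa$ is the square of the norm on $H^{-2}(\R)$ that is dual to the norm on $H^2(\R)$ given by
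\[
\|v\|_\kappa^2:=\frac1{4\kappa^3}\int_\R|\kappa^2v-v''|^2 .
\]
Let $d(x):=\operatorname{dist}(x,[0,1])$ and $v:=M(\kappa d)$. Since $M'(0)=0$, we have $v\in H^2(\R)$. The function $\kappa^2v-v''$ equals $\kappa^2$ on $(0,1)$ and $2\kappa^2e^{-\kappa d}$ outside. Therefore $\|v\|_\kappa^2=\kappa/4+1=1/m(\kappa)$. As $v=1$ on $[0,1]$,
\[
|\omega([0,1])|^2=\Big|\int v\,d\omega\Big|^2\le\frac{M_\kappa(\omega)}{m(\kappa)} .
\]

The real distribution $\omega_*:=m(\kappa)\mathcal Av\in H^{-2}(\R)$ is supported in $[0,1]$. Its pairing with $v$ is $1$, and its squared dual norm is $m(\kappa)$. By contracting it towards $1/2$ and mollifying, we approximate $\omega_*$ in $H^{-2}(\R)$ by real functions in $C_c^\infty(0,1)$. Their integrals equal their pairings with $v$, and so tend to $1$. Dividing by these integrals proves the second claim.

Finally, as $\delta\to0$,
\[
\int_\delta^\infty m(\kappa)\dk=\log\frac4\delta+o(1),\qquad
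\int_\delta^\infty M(\kappa)\dk=\log\frac1\delta-\gE+1+o(1).
\]
Subtracting gives \eqref{e:cstar}.
\end{proof}

\end{document}
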